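\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,proof}

\newcommand{\U}{\mathbf{1}}
\newcommand{\Z}{\mathbf{0}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\imp}{\multimap}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mf}{\mathcal{M}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\CA}{\mathbf{CommACT}}
\newcommand{\CAo}{\mathbf{CommACT}_\omega}
\newcommand{\ACT}{\mathbf{ACT}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\conf}{\mathrm{conf}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\st}{{}^*}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}

\title{Minimal Undecidable Fragments\\ of Commutative Action Logic}
\author{Claude}
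\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kuznetsov showed that commutative action logic is $\Sigma_1^0$-complete and that its infinitary version is $\Pi_1^0$-complete. We determine exactly which connectives are needed for this. Both bounds hold, with a single variable, for implication and Kleene star alone, and also for product, meet, and Kleene star alone. Every fragment which includes neither of these two sets of connectives is decidable. For implication and star, the countermodels can be taken in the algebra of regular languages over a one-letter alphabet, so the lower bounds survive the addition of distributivity. The method also shows that the equational theory of Kleene lattices, commutative or not, is undecidable.
\end{abstract}

\section{Action Lattices and Their Fragments}\label{S:intro}

Action lattices go back to Pratt~\cite{Pratt} and Kozen~\cite{KozenAct}. They are obtained from Kleene algebras by adding first a meet and then residuals.

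\begin{definition}
A {\em Kleene algebra} is an idempotent semiring $\langle \Ac; \vee, \cdot, \Z, \U\rangle$, ordered by $a \preceq b \iff a \vee b = b$, with an operation $\st$ such that
\[
\U \vee a a^* = a^* = \U \vee a^* a, \qquad ab \preceq b \Rightarrow a^* b \preceq b, \qquad ba \preceq b \Rightarrow b a^* \preceq b .
\]
A {\em Kleene lattice} is a Kleene algebra in which any two elements have a meet $a \wedge b$. An {\em action lattice} is a Kleene lattice whose product has both residuals. Any of these structures is {\em *-continuous} if $b a^* c = \sup_n b a^n c$, and {\em commutative} if $ab = ba$. In the commutative case there is just one residual, given by $ab \preceq c \iff b \preceq a \imp c$.
\end{definition}

In the presence of residuals, the conditions on $\st$ amount to saying that $a^*$ is the least $b$ with $\U \vee ab \preceq b$. The subsets of a monoid $M$ form a distributive *-continuous action lattice $\Pc(M)$. For $M = \langle \NN, + \rangle$, the ultimately periodic sets form a subalgebra $\Uc$, the algebra of regular languages over one letter.

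We write inequations as $A \vdash B$. {\em Commutative action logic} $\CA$ consists of the inequations valid in all commutative action lattices, and $\CAo$ of those valid in the *-continuous ones. Their non-commutative counterparts are $\ACT$ and $\ACT_\omega$. For $\Omega \subseteq \{ \cdot, \imp, \vee, \wedge, \st, \Z, \U \}$, the {\em $\Omega$-fragment} of a logic is the set of its inequations which use only connectives from $\Omega$.

Buszkowski and Palka~\cite{Busz07,Palka} proved that $\ACT_\omega$ is $\Pi_1^0$-complete, and Kuznetsov~\cite{KuzTOCL} that $\ACT$ is $\Sigma_1^0$-complete. Our starting point is Kuznetsov's theorem~\cite{KuzComm} that $\CA$ is $\Sigma_1^0$-complete and $\CAo$ is $\Pi_1^0$-complete. His encoding needs all five operations and many variables. He asks what happens when the additives $\vee$ and $\wedge$ are removed, and what happens when distributivity is added.

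For $\ACT_\omega$ the additives are known to be dispensable~\cite{KuzRSL}. That proof rests on the totality problem for context-free grammars, which becomes decidable when letters commute. Later lower bounds in the area concern richer settings: reasoning from hypotheses~\cite{KuzIzv,KPS}, partial commutativity~\cite{KuzICTAC,AZG}, or a second, intuitionistic implication~\cite{GJKR}. As far as we know, both questions have remained open. So has the decision problem for Kleene lattices, which is stated in~\cite[Section~1.1]{KuzTOCL}.

Our main result classifies all fragments of the two commutative logics.

\begin{theorem}\label{Th:main}
Let $\Omega \subseteq \{ \cdot, \imp, \vee, \wedge, \st, \Z, \U \}$.
\begin{enumerate}
\item If $\Omega \supseteq \{ \imp, \st \}$ or $\Omega \supseteq \{ \cdot, \wedge, \st \}$, then the $\Omega$-fragment of $\CA$ is $\Sigma_1^0$-complete and that of $\CAo$ is $\Pi_1^0$-complete. This remains true if only one variable is allowed.
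\item Otherwise the $\Omega$-fragments of the two logics coincide and are decidable.
\end{enumerate}
\end{theorem}

For implication and star, the lower bound covers a wide interval of logics.

\begin{theorem}\label{Th:interval}
Let $\Lc$ be any set of inequations valid in $\Uc$ which includes the one-variable $\{\imp,\st\}$-fragment of $\CA$. Then $\Lc$ is undecidable. If $\Lc$ is recursively enumerable (r.e.), it is $\Sigma_1^0$-complete. If $\Lc$ includes the one-variable $\{\imp,\st\}$-fragment of $\CAo$, it is $\Pi_1^0$-hard.
\end{theorem}

This applies to both distributive logics and to the theory of $\Uc$ itself (Corollary~\ref{Cor:distr}). Buszkowski~\cite{Busz06} proved $\Pi_1^0$-completeness for algebras of regular languages when larger alphabets are allowed. Finally, the argument for $\{\cdot,\wedge,\st\}$ can be adapted to a non-commutative product, if $\vee$ is present.

\begin{theorem}\label{Th:KL}
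The equational theories of Kleene lattices and of commutative Kleene lattices are $\Sigma_1^0$-complete. The theories of the corresponding *-continuous classes are $\Pi_1^0$-complete.
\end{theorem}

Section~\ref{S:upper} treats upper bounds and decidable fragments. Section~\ref{S:enc} gives an encoding of counter machines in which the whole program sits in a commutative regular expression on the right of $\vdash$. The left-hand side only has to offer a choice between moves. In Section~\ref{S:meet} this choice is expressed by $\wedge$, and in Section~\ref{S:imp} by a star between two negations. Section~\ref{S:concl} lists what is left open.

\section{Proof Theory and Decidable Fragments}\label{S:upper}

\subsection{The Infinitary Calculus}

A sequent $\Gamma \vdash C$ has a finite multiset $\Gamma$ as its antecedent, read as a product. Inside an antecedent, $A^n$ means $n$ copies of $A$. The calculus of~\cite{KuzComm} has the axioms $A \vdash A$, \ $\Gamma, \Z \vdash C$, and ${}\vdash \U$, and the following rules:
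\[
\infer[\U L]{\Gamma, \U \vdash C}{\Gamma \vdash C}\quad
\infer[\cdot L]{\Gamma, A \cdot B \vdash C}{\Gamma, A, B \vdash C}\quad
\infer[\cdot R]{\Gamma, \Delta \vdash A \cdot B}{\Gamma \vdash A & \Delta \vdash B}
\]
\[
\infer[\imp L]{\Gamma, \Pi, A \imp B \vdash C}{\Pi \vdash A & \Gamma, B \vdash C}\quad
\infer[\imp R]{\Gamma \vdash A \imp B}{\Gamma, A \vdash B}\quad
\infer[\wedge L]{\Gamma, A_1 \wedge A_2 \vdash C}{\Gamma, A_i \vdash C}
\]
\[
\infer[\wedge R]{\Gamma \vdash A \wedge B}{\Gamma \vdash A & \Gamma \vdash B}\quad
\infer[\vee L]{\Gamma, A \vee B \vdash C}{\Gamma, A \vdash C & \Gamma, B \vdash C}\quad
\infer[\vee R]{\Gamma \vdash A_1 \vee A_2}{\Gamma \vdash A_i}
\]
\[
\infer[*L_\omega]{\Gamma, A^* \vdash C}{(\Gamma, A^n \vdash C)_{n \ge 0}}\qquad
\infer[*R_n\ (n \ge 0)]{\Pi_1, \ldots, \Pi_n \vdash A^*}{\Pi_1 \vdash A & \ldots & \Pi_n \vdash A}
\]
``Derivable'' always refers to this cut-free calculus, with well-founded derivations. We use two known results.

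\begin{prop}[{\cite[Section~2]{KuzComm}}]\label{Pr:calc}
A sequent is derivable if and only if it is valid in all commutative *-continuous action lattices; in particular, cut is admissible. The logic $\CAo$ is in $\Pi_1^0$, and $\CA$ is in $\Sigma_1^0$.
\end{prop}

This gives the upper bounds in Theorem~\ref{Th:main}(1). For a formula $A$ without $\imp$ and $\wedge$, let $\sem{A}$ be the set of monomials (commutative words in the variables) which $A$ denotes as a regular expression.

\begin{prop}[Redko, Pilling; see~\cite{Conway,Brunet}]\label{Pr:Redko}
If $\sem{A} \subseteq \sem{B}$, then $A \vdash B$ is valid in all commutative Kleene algebras.
\end{prop}

\subsection{Decidable Fragments}

The one case of Theorem~\ref{Th:main}(2) which needs work is $\{\vee,\wedge,\st,\Z,\U\}$. Since $\U = \Z^*$, in the next two lemmas we let formulae be built from variables and $\Z$ by $\vee$, $\wedge$, and $\st$.

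Call $A$ {\em light} if $A \vdash \U$ is derivable, and {\em heavy} otherwise. Light formulae can be added to the antecedent of any derivable sequent. Each premise of $\vee L$, $\wedge L$, or $*L_\omega$ replaces the principal formula by some number of copies of one subformula. If the principal formula $H$ is heavy, then some premise replaces it by a single heavy formula $H'$. We call such a premise the {\em heavy premise}.

\begin{lemma}\label{Lm:strength}
Let $\Gamma, \Delta \vdash B$ be derivable, let all members of $\Delta$ be heavy, and let $\Gamma,\Delta$ have at least two heavy members, counted with multiplicity. Then $\Gamma \vdash B$ is derivable.
\end{lemma}

\begin{proof}
We use induction on the derivation. The only possible axiom is the one for $\Z$, and then $\Z \in \Gamma$. For $\wedge R$, $\vee R$, and left rules with a light principal formula, apply the induction hypothesis to the premises and repeat the rule. If the principal formula is in $\Delta$, apply the hypothesis to the heavy premise.

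Let $\Gamma = \Gamma', H$, with $H$ heavy and principal. Removing $H', \Delta$ from the heavy premise, we get $\Gamma' \vdash B$. Now take any premise $\Gamma', \Theta, \Delta \vdash B$. The sequent $\Gamma', \Theta \vdash B$ follows from the induction hypothesis if $\Theta$ has a heavy member, and from $\Gamma' \vdash B$ if it has none. So the rule can be repeated.

For $*R_n$ we have $B = C^*$ and premises $\Gamma_i, \Delta_i \vdash C$. It suffices to derive each $\Gamma_i \vdash C^*$. This is immediate if $\Delta_i$ is empty, and follows from the induction hypothesis if $\Gamma_i,\Delta_i$ has two heavy members. In the remaining case all members of $\Gamma_i$ are light, and we use ${}\vdash C^*$.
\end{proof}

\begin{lemma}\label{Lm:prime}
If $A^* \vdash B_1 \vee B_2$ is derivable, then so is $A^* \vdash B_1$ or $A^* \vdash B_2$.
\end{lemma}

\begin{proof}
If $A$ is light, then $A^*$ is equivalent to $\U$, and a derivation of ${}\vdash B_1 \vee B_2$ must end with $\vee R$. So let $A$ be heavy.

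Call a pair $(\Gamma_1,\Gamma_2)$ {\em bad} if, for $i = 1,2$, the multiset $\Gamma_i$ has at least two members, all of them heavy, and $\Gamma_i \vdash B_i$ is underivable. If neither $A^* \vdash B_i$ is derivable, there are underivable sequents $A^{n_i} \vdash B_i$, and $(A^{n_1+2}, A^{n_2+2})$ is bad by Lemma~\ref{Lm:strength}. Hence it suffices to show that $\Gamma_1,\Gamma_2 \vdash B_1 \vee B_2$ has no derivation when the pair is bad.

We argue by induction on a supposed derivation. By Lemma~\ref{Lm:strength}, it cannot end with $\vee R$. So it ends with a left rule, say with principal formula $H$, where $\Gamma_1 = \Gamma', H$. The same rule applied to $\Gamma_1 \vdash B_1$ has an underivable premise $\Gamma', \Theta \vdash B_1$. If $\Theta$ is non-empty and its members are heavy, then $((\Gamma',\Theta),\Gamma_2)$ is bad. Otherwise $\Gamma' \vdash B_1$ is underivable, and $((\Gamma',H'),\Gamma_2)$ is bad by Lemma~\ref{Lm:strength}. In both cases a premise of our derivation contradicts the induction hypothesis.
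\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:main}(2)]
The set $\Omega$ omits $\st$, or omits both $\imp$ and $\wedge$, or omits both $\imp$ and~$\cdot$.

Without $\st$, proof search terminates, and all the rules involved are sound in every commutative action lattice.

Without $\imp$ and $\wedge$, an inequation $A \vdash B$ of $\CAo$ satisfies $\sem{A} \subseteq \sem{B}$, and this inclusion puts it in $\CA$ by Proposition~\ref{Pr:Redko}. Inclusion of semilinear sets is decidable~\cite{GS}.

Without $\imp$ and $\cdot$, eliminate $\U$ as above. Consider the calculus for sequents with exactly one formula on the left which consists of $A \vdash A$, $\Z \vdash C$, the rules for $\vee$ and $\wedge$, and
\[
\infer{A \vdash C^*}{A \vdash C} \qquad\qquad \infer{A^* \vdash C^*}{A \vdash C^*}
\]
It is sound for $\CA$, and it is decidable because premises are shorter than conclusions. We show by induction on length that it proves every derivable $A \vdash B$. This is clear unless the derivation ends with $*L_\omega$. In that case ${}\vdash B$ is derivable, so $B$ is a meet, a join, or a star. For a meet, use $\wedge R$. For a join, use Lemma~\ref{Lm:prime} and $\vee R$. For a star, use the second displayed rule.
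\end{proof}

\section{Encoding Counter Machines}\label{S:enc}

\subsection{Machines with Two Final States}

Let $\varphi_0, \varphi_1, \ldots$ be the standard numbering of partial computable functions. Three counters suffice to compute any such function (see~\cite[Section~3.1]{KuzComm}). So we may fix a deterministic 3-counter machine $\Mf$, with initial state $s_0$ and final states $s_+$ and $s_-$, which behaves as follows on input $x$. It {\em accepts} (reaches $s_+$) if $\varphi_x(x) = 0$, it {\em rejects} (reaches $s_-$) if $\varphi_x(x) = 1$, and otherwise it runs forever.

We use effective inseparability as in~\cite{KuzTOCL,KuzComm}, but, as in~\cite{AZG}, for two kinds of terminating runs.

\begin{lemma}\label{Lm:insep}
Let $S_x$ be an inequation computable from $x$. Let a set $\Lc$ contain $S_x$ for every accepted $x$ and for no rejected $x$. Then $\Lc$ is undecidable. If $\Lc$ is r.e., it is $\Sigma_1^0$-complete. If $\Lc$ also contains $S_x$ whenever $\Mf$ runs forever on $x$, it is $\Pi_1^0$-hard.
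\end{lemma}

\begin{proof}
The sets of accepted and of rejected inputs are r.e.\ and effectively inseparable~\cite[\S7.7]{Rogers}. By Myhill's theorem, an r.e.\ set which includes one member of such a pair and is disjoint from the other is $\Sigma_1^0$-complete~\cite[Section~4.2]{KuzComm}. For the first two claims, apply this to $\{ x \mid S_x \in \Lc \}$. For the third, apply it to the set of rejected inputs.
\end{proof}

\subsection{Encoding Moves}

We split the instructions of $\Mf$ into {\em moves}, numbered $1, \ldots, m$. A move has a source state and a target state. It either increments a register, or checks that a register is positive and decrements it, or checks that a register is zero.

Identify states with natural numbers. Then a configuration is a vector in $\NN^4$, with the state first, and move $i$ adds to it a fixed vector $\delta_i \in \mathbb{Z}^4$. A move is {\em enabled} at a vector of $\mathbb{Z}^4$ if the first coordinate is its source and its check, if any, succeeds. No move is enabled at a final configuration, and exactly one is enabled at any other configuration.

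Fix an input $x$. For $\vy \in \NN^m$ let $|\vy|$ be the sum of its coordinates, and let
\[
\conf(\vy) = (s_0, x, 0, 0) + \sum_{i=1}^m \vy(i)\, \delta_i .
\]
Let $\vy_k$ count how often each move occurs among the first $k$ moves of the run on $x$. Thus $\conf(\vy_k)$ is the configuration after $k$ moves. The $i$-th unit vector is $\ve_i$.

We use the variables $X = \{ f, t, u_1, \ldots, u_m, v_1, \ldots, v_m \}$ and write $u^{\vz}$ for $u_1^{\vz(1)} \cdots u_m^{\vz(m)}$, and likewise $v^{\vy}$. Let $W$ be the set of monomials $f t^n u^{\vz} v^{\vy}$ which satisfy at least one of the following conditions:
\begin{itemize}
\item[(W1)] $\vy(i) > \vz(i)$ for some $i$;
\item[(W2)] $\vz = \vy + \ve_i$ for a move $i$ enabled at $\conf(\vy)$;
\item[(W3)] $\vz = \vy$, and the first coordinate of $\conf(\vy)$ is $s_+$;
\item[(W4)] $\vz = \vy$ and $n = |\vy|$.
\end{itemize}

Informally, $W$ is the winning set of a game. Opponent chooses a number $n$ of rounds, and each round contributes one $t$. In a round, Prover either passes or proposes a move $i$, which contributes $u_i$. Opponent answers a proposal with some number of copies of $v_i$. One copy confirms the move. No copies is a challenge, which Prover meets by (W2) if the move was legal. If Opponent gives two or more copies, he loses by (W1). Challenges play the role of the zero-checking branches of~\cite{LMSS,KuzComm}, and similar devices occur in games on integer vectors~\cite{NPR}. What matters for us is that the players only add letters and never consume them, so no residual is required.

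Each of (W2)--(W4), and (W1) for each fixed $i$, is a Presburger condition. By~\cite{GS}, the set it defines is, effectively in $x$, a finite union of sets $\sem{b \cdot c_1^* \cdots c_k^*}$, where $b, c_1, \ldots, c_k$ are non-empty monomials. Conditions (W1)--(W3) do not mention $n$, and (W1) for $i$ survives increasing $\vy(i)$. So, without changing the unions, we append a factor $t^*$ to the expressions for (W1)--(W3), and a factor $v_i^*$ to those for (W1) with index $i$. Let $L_1, \ldots, L_s$ be all the resulting expressions, and put
\[
R = L_1^* \cdot \ldots \cdot L_s^* .
\]
The formula $R$ uses only product and star. Every monomial in $\sem{L_j}$ contains $f$ exactly once. Hence the monomials in $\sem{R}$ with exactly one $f$ are precisely those of $W$.

In any commutative Kleene algebra we have $L_j \preceq R$ and $c^k \preceq c^*$. Therefore, under any valuation,
\begin{equation}\label{Eq:R}
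\begin{array}{ll}
w \preceq R & \mbox{if $w \in W$;}\\
w\, t^* \preceq R & \mbox{if $w$ satisfies (W2) or (W3);}\\
w\, v_i^*\, t^* \preceq R & \mbox{if $w$ satisfies (W1) with index $i$.}
\end{array}
\end{equation}

\subsection{Computations and Inequations}

The next two lemmas describe the strategies of Prover and of Opponent.

\begin{lemma}\label{Lm:prover}
Fix a valuation in a commutative Kleene algebra, and let $e$ be an element such that $e \preceq t$ and $e \preceq t u_i v_i^*$ for all $i$. Then $f e^* \preceq R$ holds if $\Mf$ accepts $x$. It also holds if $\Mf$ runs forever on $x$ and the algebra is *-continuous.
\end{lemma}

\begin{proof}
Let $w_k = f t^k u^{\vy_k} v^{\vy_k}$. By (W4), $w_k \preceq R$. Suppose that the run has a $(k+1)$-st move $i$, and let $h \preceq t^*$. Since $v_i^* = \U \vee v_i \vee v_i^2 v_i^*$, we get from~\eqref{Eq:R}
\begin{equation}\label{Eq:step}
w_k\, e\, h \;\preceq\; (w_k t u_i)\, t^* \,\vee\, w_{k+1} h \,\vee\, (w_k t u_i v_i^2)\, v_i^*\, t^* \;\preceq\; R \vee w_{k+1} h .
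\end{equation}

Let $\Mf$ accept after $\ell$ moves. By (W3), $w_\ell e^* \preceq w_\ell t^* \preceq R$. For $k < \ell$, inequality~\eqref{Eq:step} gives $w_k e^* = w_k \vee w_k e e^* \preceq R \vee w_{k+1} e^*$. By downward induction, $f e^* = w_0 e^* \preceq R$.

If the run is infinite, then $n$ applications of~\eqref{Eq:step} give $f e^n \preceq R \vee w_n \preceq R$ for every $n$. It remains to use *-continuity.
\end{proof}

\begin{lemma}\label{Lm:trap}
If $\Mf$ rejects $x$, there is a set $T$ of monomials over $X$ such that:
\begin{itemize}
\item[\rm(T1)] $f t^n \in T$ for some $n$;
\item[\rm(T2)] $T \cap \sem{R} = \varnothing$;
\item[\rm(T3)] for every $w \in T$ and every $i$, we have $w u_i \in T$ or $w u_i v_i \in T$.
\end{itemize}
\end{lemma}

\begin{proof}
Let the run have $\ell$ moves. Let $T$ consist of the monomials $f t^{\ell+1} u^{\vz} v^{\vy_k}$ such that $0 \le k \le \ell$, \ $\vz \ge \vy_k$ coordinatewise, and, if $k < \ell$, also $\vz \ne \vy_{k+1}$. Then $f t^{\ell+1} \in T$.

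For a member of $T$, condition (W1) fails because $\vz \ge \vy_k$. Condition (W2) would force $k < \ell$ and $\vz = \vy_{k+1}$, by determinism. Condition (W3) fails because the run does not visit $s_+$, and (W4) fails because $k < \ell+1$. This proves (T2).

Suppose that $w = f t^{\ell+1} u^{\vz} v^{\vy_k}$ is in $T$ and $w u_i$ is not. Then $k < \ell$ and $\vz + \ve_i = \vy_{k+1}$. Since $\vz \ge \vy_k$ and $|\vy_{k+1}| = |\vy_k| + 1$, we get $\vz = \vy_k$. Hence $w u_i v_i = f t^{\ell+1} u^{\vy_{k+1}} v^{\vy_{k+1}} \in T$.
\end{proof}

\subsection{Nuclei}

Following Lafont's use of phase semantics~\cite{Lafont}, we prove faithfulness of our encodings by building countermodels. A {\em nucleus} on an action lattice is a closure operator $\gamma$ such that $\gamma(a)\gamma(b) \preceq \gamma(ab)$.

\begin{lemma}\label{Lm:nucleus}
The fixed points of a nucleus $\gamma$ on $\Ac$ form an action lattice $\Ac_\gamma$, with the order and meets of $\Ac$. The map $\gamma \colon \Ac \to \Ac_\gamma$ preserves $\cdot$, $\vee$, $\st$, $\Z$, and $\U$. If $\Ac$ is commutative or *-continuous, then so is $\Ac_\gamma$.
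\end{lemma}

\begin{proof}
Apart from the star, this is standard~\cite[Chapter~3]{GJKO}; the product of $\Ac_\gamma$ is $\gamma(ab)$. We have $\U \preceq \gamma(a^*)$ and $\gamma(a)\gamma(a^*) \preceq \gamma(a^*)$. If a fixed point $b$ satisfies $\U \preceq b$ and $\gamma(a) b \preceq b$, then $a^* \preceq b$, whence $\gamma(a^*) \preceq b$. So $\gamma(a^*)$ is the star of $\gamma(a)$ in $\Ac_\gamma$. For *-continuity, note that $\gamma \colon \Ac \to \Ac_\gamma$ preserves all existing suprema.
\end{proof}

Nuclei on $\Pc(M)$ can be given by {\em closure rules} $Y \rhd y$, where $Y \subseteq M$ and $y \in M$. A set $S$ is {\em closed} if $w Y w' \subseteq S$ implies $w y w' \in S$, for each rule and all $w, w' \in M$. Closed sets are stable under intersections and under the maps $S \mapsto \{ z \mid w z w' \in S \}$. Therefore the associated closure operator is a nucleus.

\section{Hardness without Residuals}\label{S:meet}

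\subsection{Product, Meet, and Star}

Enumerate $X$ as $\xi_1, \ldots, \xi_d$, and let $p$ be a new variable. Let $S^\wedge_x$ be obtained from
\[
f \cdot E^* \vdash R, \qquad\mbox{where}\quad E = t \wedge \bigwedge_{i=1}^m (t \cdot u_i \cdot v_i^*),
\]
by substituting $p \wedge p^{j+1}$ for each $\xi_j$. This is a one-variable $\{\cdot,\wedge,\st\}$-inequation.

\begin{prop}\label{Pr:meet}
If $\Mf$ accepts $x$, then $S_x^\wedge$ is valid in all commutative Kleene lattices. If $\Mf$ runs forever on $x$, it is valid in the *-continuous ones. If $\Mf$ rejects $x$, it fails in a commutative *-continuous action lattice.
\end{prop}

\begin{proof}
The first two claims follow from Lemma~\ref{Lm:prover}. For the third, let $M$ be the free commutative monoid on $X \cup \{p\}$, and let $\gamma$ be given by the rules
\[
\{p\} \rhd \xi_j, \qquad \{p^{j+1}\} \rhd \xi_j, \qquad \sem{u_i v_i^*} \rhd 1 \qquad (1 \le j \le d,\ 1 \le i \le m).
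\]
Interpret $p$ in $\Pc(M)_\gamma$ as $\gamma\{p\}$.

Closing a finite set under the first two kinds of rules gives a finite set, to which the third kind does not apply. Hence $\gamma\{p\} = X \cup \{p\}$, and the only one-letter monomial in $\gamma\{p^{j+1}\}$ is $\xi_j$. So $p \wedge p^{j+1}$ has the value $\{\xi_j\} = \gamma\{\xi_j\}$. By Lemma~\ref{Lm:nucleus}, after the substitution every $\{\cdot,\st\}$-formula $A$ over $X$ has the value $\gamma\sem{A}$.

The third kind of rule gives $t \in \gamma\sem{t u_i v_i^*}$. Thus $t$ is in the value of $E$, and every $f t^n$ is in the value of $f \cdot E^*$.

On the other hand, the set of $p$-free monomials outside $T$ is closed: vacuously for the first two kinds of rules, and by (T3) for the third. By (T2) it includes $\sem{R}$, hence also $\gamma\sem{R}$. By (T1) it omits some $f t^n$.
\end{proof}

Together with Lemma~\ref{Lm:insep}, this proves Theorem~\ref{Th:main}(1) for $\Omega \supseteq \{\cdot,\wedge,\st\}$.

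\subsection{Dropping Commutativity}

A non-commutative regular expression cannot compare the numbers of increments and decrements. We therefore let each decrement cancel an earlier increment.

Let $\Mf_x$ be the machine which starts with empty registers, increments the first one $x$ times, and continues as $\Mf$. Let the alphabet $C$ consist of the moves of $\Mf_x$, a blank $\square$, and a cancellation mark $\times$. We write $\square \to i$ for every move $i$, and $i \to \times$ for every increment $i$. A {\em step} changes one letter of a word $w \in C^*$, as follows.
\begin{itemize}
\item Suppose that the total number of decrements and marks $\times$ in $w$ is odd. Then the step takes the register decremented by the rightmost move in $w$, and replaces the leftmost increment of that register by $\times$.
\item Otherwise the step replaces the leftmost $\square$ by the enabled move. Here the state is the target of the rightmost move in $w$ (the initial state, if there is none), and a register counts as zero if no increment of it occurs in $w$.
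\end{itemize}
If the prescription cannot be carried out, there is no step. Starting from $\square^n$, the steps write down the run of $\Mf_x$ until it ends or the blanks are exhausted. Indeed, whenever the parity is even, each register equals the number of its uncancelled increments.

For each pair $c \to c'$ add a new letter $[cc']$, called a {\em flag}. Let $G$ be the set of words $w [cc'] w'$ such that a step turns $w c w' \in C^*$ into $w c' w'$. A finite automaton can check this condition. Call a word in $C^*$ {\em accepting} if its rightmost move has target $s_+$. Treating letters as variables, compute from $x$ a regular expression $R'$ for the union of $G$, the set of accepting words, and $(C \setminus \{\square\})^*$. As $\to$ is acyclic, we may define recursively
\[
F_c = c \wedge \bigwedge_{c \to c'} \bigl( [cc'] \vee F_{c'} \bigr),
\]
where $F_c = c$ if $c$ has no successor.

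\begin{prop}\label{Pr:noncomm}
If $\Mf$ accepts $x$, then $F_\square^* \vdash R'$ is valid in all Kleene lattices. If $\Mf$ runs forever on $x$, it is valid in the *-continuous ones. If $\Mf$ rejects $x$, it fails in a *-continuous action lattice.
\end{prop}

\begin{proof}
Every inclusion between regular languages is valid in all Kleene algebras~\cite{KozenKA}. For $w = c_1 \ldots c_k$ put $F_w = F_{c_1} \cdots F_{c_k}$, so that $F_w \preceq w$. Let $w_0, w_1, \ldots$ be the successive non-blank parts of the word, given an unlimited supply of blanks; $w_0$ is empty. Then $F_{w_k} \preceq R'$.

Let $h \preceq \square^*$. Using $F_c \preceq [cc'] \vee F_{c'}$ at the position changed by the step from $w_k$ to $w_{k+1}$, we obtain
\[
F_{w_k}\, h \preceq R' \vee F_{w_{k+1}} h \qquad\mbox{or}\qquad F_{w_k} F_\square\, h \preceq R' \vee F_{w_{k+1}} h,
\]
for a cancelling or a writing step, respectively. If the run is infinite, these inequalities give $F_\square^n \preceq R'$ for every $n$. Since $F_\square^* = \U \vee F_\square F_\square^*$, they also give $F_{w_k} F_\square^* \preceq R' \vee F_{w_{k+1}} F_\square^*$. If the run accepts, some $w_\ell$ is accepting, so $F_{w_\ell} F_\square^* \preceq w_\ell\, \square^* \preceq R'$. Downward induction yields $F_\square^* \preceq R'$.

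Now let $\Mf_x$ reject after $\ell$ moves. Let $T'$ consist of the words reachable by steps from $\square^{\ell+1}$, together with all words outside $G$ which contain a flag. Reachable words contain a blank and are not accepting, so $T'$ is disjoint from the language of $R'$.

On the free monoid $M$ over $C$ and the flags, let $\gamma$ be given by the rules $\{ [cc'], c' \} \rhd c$ for $c \to c'$. We claim that the complement of $T'$ is closed. Suppose that $w c w' \in T'$ and $w [cc'] w' \notin T'$. Then $w[cc']w' \in G$, so $wcw'$ has no flag and is reachable. Hence $w c' w'$ is reachable too, and lies in $T'$, as required.

Interpret each letter $a$ in $\Pc(M)_\gamma$ as $\gamma\{a\}$. By the claim, the value of $R'$ omits $\square^{\ell+1}$. By induction on the definition of $F_c$, the value of $F_c$ contains $c$. So the value of $F_\square^*$ contains $\square^{\ell+1}$.
\end{proof}

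\begin{proof}[Proof of Theorem~\ref{Th:KL}]
The lower bounds follow from Lemma~\ref{Lm:insep} and Propositions~\ref{Pr:meet} and~\ref{Pr:noncomm}. Kleene lattices, commutative or not, have a finite first-order axiomatization, so their theories are r.e. The rules which do not involve residuals, in our calculus and in Palka's cut-free calculus for $\ACT_\omega$~\cite{Palka}, are sound in the corresponding *-continuous Kleene lattices. So the theories of these two classes are the residual-free fragments of $\CAo$ and $\ACT_\omega$, which are in $\Pi_1^0$.
\end{proof}

\section{Hardness without Additives}\label{S:imp}

\subsection{Star in Place of Meet}

Take a new variable $r$, and put
\[
o = r \imp r, \qquad \neg A = A \imp o, \qquad \nabla A = \neg\bigl((\neg A)^*\bigr).
\]
On the left of $\vdash$, the formula $\nabla A$ may be either discarded or used as $A$, up to double negation. The two options correspond to $*R_0$ and $*R_1$. A product of such formulae can therefore replace a meet. Let
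\[
E' = t \cdot \nabla(u_1 \cdot v_1^*) \cdot \ldots \cdot \nabla(u_m \cdot v_m^*).
\]
Prover may now make several proposals per round. This does not help her, since (T3) puts no bound on the number of proposals.

\begin{lemma}\label{Lm:mult}
The inequation $f \cdot (E')^* \vdash \neg\neg R$ is in $\CA$ if $\Mf$ accepts $x$, and in $\CAo$ if $\Mf$ runs forever on $x$. It is not in $\CAo$ if $\Mf$ rejects $x$.
\end{lemma}

\begin{proof}
Under any valuation in a commutative action lattice $\Ac$, the map $\gamma = \neg\neg$ is a nucleus. Since $o \cdot o \preceq o$, we have $o \preceq \gamma(\U)$. From $\U \preceq (\neg a)^*$ and $\neg a \preceq (\neg a)^*$ we get
\[
\nabla a \preceq o \preceq \gamma(\U) \qquad\mbox{and}\qquad \nabla a \preceq \gamma(a).
\]
Hence $\gamma(E') \preceq \gamma(t)$ and $\gamma(E') \preceq \gamma(t u_i v_i^*)$. Apply Lemma~\ref{Lm:prover} in $\Ac_\gamma$, with $e = \gamma(E')$ and each $\xi \in X$ interpreted as $\gamma(\xi)$. By Lemma~\ref{Lm:nucleus}, its conclusion reads $\gamma(f \cdot (E')^*) \preceq \gamma(R)$. This proves the first two claims.

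Let $\Mf$ reject $x$. Let $M$ be the free commutative monoid on $X$ and one more letter $g$, and put
\[
O = \{1\} \cup (gM \setminus gT).
\]
This is a submonoid, because it contains every monomial divisible by $g^2$. In $\Pc(M)$, interpret $r$ as $O$ and each $\xi \in X$ as $\{\xi\}$. Then $o$ has the value $O \imp O = O$.

Suppose that $w \in \neg(u_i v_i^*)$. Then $w u_i$ and $w u_i v_i$ are in $O$. The former shows that $g$ divides $w$, and (T3) then shows that $w \notin gT$. So $\neg(u_i v_i^*) \subseteq O$. Since $O$ is a submonoid, also $(\neg(u_i v_i^*))^* \subseteq O$, that is, $1 \in \nabla(u_i v_i^*)$. Thus every $f t^n$ lies in $f \cdot (E')^*$.

By (T2), $g \in \neg R$. For the $n$ of (T1) we have $g f t^n \notin O$, and hence $f t^n \notin \neg\neg R$.
\end{proof}

Next we remove products. Relative double negation has been used for similar purposes in~\cite{Busz07,KuzRSL}.

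\begin{definition}
Variables are {\em guarded} formulae. If $A$ and $B$ are guarded, then so are $A \imp B$ and $A^* \imp B$. A sequent is guarded if all its formulae are.
\end{definition}

The connective $A^* \imp B$ is the iterative division of~\cite{Sedlar,KR}. For $A$ built from variables by $\cdot$, $\st$, and $\neg$, define a guarded formula $A^-$:
\begin{align*}
\xi^- &= \xi \imp o, & (A \cdot B)^- &= (A^- \imp o) \imp B^-,\\
(\neg A)^- &= A^- \imp o, & (A^*)^- &= (A^- \imp o)^* \imp o.
\end{align*}
By Lemma~\ref{Lm:nucleus} and $\neg\neg\neg a = \neg a$, we have $\neg(\neg\neg a \cdot b) = \neg(ab)$ and $\neg((\neg\neg a)^*) = \neg(a^*)$. By induction, $A^-$ and $\neg A$ have the same value in every commutative action lattice. Moreover, $a \preceq \neg\neg b$ is equivalent to $\neg b \preceq \neg a$. Therefore Lemma~\ref{Lm:mult} also holds for the guarded inequation
\begin{equation}\label{Eq:guarded}
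R^- \vdash (f \cdot (E')^*)^- .
\end{equation}

\subsection{Countermodels over One Letter}

A guarded formula has a unique form $B_1 \imp (\ldots \imp (B_k \imp q) \ldots)$, with $k \ge 0$. The variable $q$ is its {\em head}. The $B_i$ are its {\em arguments}, and each of them is a guarded formula or the star of one. An {\em expansion} of the formula is a multiset obtained from $B_1, \ldots, B_k$ by replacing each starred argument $C^*$ with any number of copies of $C$. It is an {\em $n$-expansion} if each of these numbers is at most $n$.

For $n \ge 1$, we define a relation $\vdash_n$ on guarded sequents inductively, by two rules in the style of focusing~\cite{Andreoli}. It is a variant of Palka's approximations~\cite{Palka}.
\begin{description}
\item[(Right)] If $A$ is not a variable, its head is $q$, and $\Gamma, \Delta \vdash_n q$ for every $n$-expansion $\Delta$ of $A$, then $\Gamma \vdash_n A$.
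\item[(Left)] If $H$ has head $q$, if $C_1, \ldots, C_s$ is any expansion of $H$, and if $\Pi_i \vdash_n C_i$ for all $i$, then $H, \Pi_1, \ldots, \Pi_s \vdash_n q$.
\end{description}
For $H = q$, the second rule gives $q \vdash_n q$. Clearly $\Gamma \vdash_{n+1} A$ implies $\Gamma \vdash_n A$.

\begin{theorem}\label{Th:unary}
For a guarded sequent $\Gamma \vdash A$, the following are equivalent:
\begin{enumerate}
\item[\rm(a)] it is derivable;
\item[\rm(b)] it is true in $\Uc$ whenever the variables are interpreted as cofinite sets;
\item[\rm(c)] $\Gamma \vdash_n A$ for all $n \ge 1$.
\end{enumerate}
\end{theorem}

The model below is a truncated canonical model, as in~\cite{Busz82}, with a truth lemma in the style of~\cite{OT}. The additional ingredient is its coding by natural numbers, where two codes per formula exclude accidental differences of codes.

\begin{proof}
(a)$\Rightarrow$(b) is soundness.

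(c)$\Rightarrow$(a). We use induction on the multiset of lengths of the formulae of the sequent, under the well-founded multiset order. In both rules the premises are smaller than the conclusion.

Let $A$ be a non-variable with head $q$. Any expansion $\Delta$ of $A$ is an $n$-expansion for all large $n$. So $\Gamma, \Delta \vdash_n q$ for all $n$, and $\Gamma,\Delta \vdash q$ is derivable. Now apply $*L_\omega$ and $\imp R$.

Let $A$ be a variable. For each $n$, the sequent is obtained by (Left). We may drop every premise which has an empty antecedent and comes from a starred argument. After that, only finitely many applications of (Left) are possible. One of them works for infinitely many $n$, hence for all $n$. Its premises are derivable, and we conclude by $*R$ and $\imp L$.

(b)$\Rightarrow$(c). Fix $n$. Define sizes by
\[
|q| = 1, \qquad |B \imp C| = |B| + |C| + 1, \qquad |C^*| = n|C|,
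\]
and additively for multisets. If $\Delta$ is an $n$-expansion of a non-variable $B$, then $|\Delta| + 2 \le |B|$. Let $N = |\Gamma| + |A|$, and let $\Phi$ be the set of guarded subformulae of our sequent. All of them have size at most $N$.

Introduce two {\em labels} $B'$ and $B''$ for each $B \in \Phi$. A multiset $\alpha$ of labels stands for a multiset of formulae, so $|\alpha|$ and $\alpha \vdash_n B$ make sense. Number the labels $0, \ldots, k-1$ and put $Q = (2N+1)^k$. If label number $j$ belongs to $B$, give it the code $Q|B| + (2N+1)^j$. Let $c(\alpha)$ be the sum of the codes in $\alpha$. Always $c(\alpha) \ge Q|\alpha|$. Considering digits in base $2N+1$, we see that
\begin{equation}\label{Eq:code}
\mbox{on multisets of size at most $2N$, $c$ is injective and $c(\alpha) < Q(|\alpha|+1)$.}
\end{equation}

Call $a \in \NN$ {\em large for $B$} if $a + Q|B| \ge Q(N+1)$, and put
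\[
G(B) = \{ a \mid \mbox{$a$ is large for $B$} \} \cup \{ c(\alpha) \mid \alpha \vdash_n B \}.
\]
Interpret each variable $q$ as the cofinite set $G(q)$, and let $\theta(B)$ be the resulting value of $B$. If $B$ has head $q$, then $a \in \theta(B)$ means that $a + a_1 + \ldots + a_s \in G(q)$ for every expansion $C_1, \ldots, C_s$ of $B$ and all $a_i \in \theta(C_i)$. We prove by induction on $B \in \Phi$ that
\begin{equation}\label{Eq:truth}
\{ c(B'), c(B'') \} \subseteq \theta(B) \subseteq G(B).
\end{equation}

For the first inclusion, let $\lambda$ be a label of $B$, let $C_1, \ldots, C_s$ be an expansion of $B$, and let $a_i \in \theta(C_i) \subseteq G(C_i)$. If some $a_i$ is large for $C_i$, then $c(\lambda) + \sum_i a_i$ is large for $q$, because $c(\lambda) \ge Q|B| \ge Q|C_i|$. Otherwise $a_i = c(\alpha_i)$ with $\alpha_i \vdash_n C_i$ for all $i$. The sum is then $c(\lambda, \alpha_1, \ldots, \alpha_s)$, which is in $G(q)$ by (Left).

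The second inclusion is trivial for variables. Let $B$ be a non-variable, and suppose that $a \in \theta(B)$ is not large for $B$. Let $\beta$ be any multiset of labels which stands for an $n$-expansion of $B$. By the induction hypothesis, $a + c(\beta) \in G(q)$. By~\eqref{Eq:code}, $c(\beta) + Q < Q|B|$, so $a + c(\beta)$ is not large for $q$. Thus there is $\mu_\beta$ with
\[
a + c(\beta) = c(\mu_\beta), \qquad \mu_\beta \vdash_n q, \qquad |\mu_\beta| \le N .
\]

Write one $n$-expansion in two ways: as $\beta_1$, using only labels $C'$, and as $\beta_2$, using only labels $C''$. Then $c(\mu_{\beta_1}, \beta_2) = c(\mu_{\beta_2}, \beta_1)$. By~\eqref{Eq:code}, these two multisets are equal. Since $\beta_1$ and $\beta_2$ share no label, $\mu_{\beta_1} = \alpha, \beta_1$ for some $\alpha$. So $a = c(\alpha)$ and $|\alpha| \le N$.

For an arbitrary $\beta$ as above, \eqref{Eq:code} now gives $\mu_\beta = \alpha, \beta$, whence $\alpha, \beta \vdash_n q$. By (Right), $\alpha \vdash_n B$, so $a \in G(B)$. This proves~\eqref{Eq:truth}.

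Finally, let $\alpha$ stand for $\Gamma$. By~\eqref{Eq:truth} and (b), $c(\alpha) \in \theta(A) \subseteq G(A)$. By~\eqref{Eq:code}, $c(\alpha)$ is not large for $A$. So $c(\alpha) = c(\mu)$ for some $\mu$ with $\mu \vdash_n A$, and necessarily $|\mu| \le N$. Hence $\mu = \alpha$, and $\Gamma \vdash_n A$.
\end{proof}

\subsection{Reduction to One Variable}

Faithful one-variable substitutions for linear logic go back to Kanovich~\cite{Kanovich}. We need one which uses only $\imp$ and remains faithful in the presence of stars. Enumerate the variables other than $p$ as $q_1, q_2, \ldots$, and put
\[
K_j = \underbrace{p \imp (\ldots \imp (p}_{j+1} \imp p) \ldots), \qquad \sigma(q_j) = K_j \imp (K_j \imp p).
\]
Let $A$ be guarded, $p$-free, and with head $q_j$. Then $\sigma A$ is guarded and has head $p$. Its expansions are the multisets $\sigma\Delta, K_j, K_j$, where $\Delta$ is an expansion of $A$, and the same holds for $n$-expansions.

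\begin{lemma}\label{Lm:onevar}
For a guarded $p$-free sequent, $\sigma\Gamma \vdash_n \sigma A$ implies $\Gamma \vdash_n A$.
\end{lemma}

\begin{proof}
We prove three statements, for all guarded $p$-free $\Gamma$. In each of them the last rule is (Left), and $H$ denotes its principal formula.

{\em Statement 1: if $\sigma\Gamma, p^k \vdash_n p$, then $\Gamma$ is empty and $k = 1$.} Use induction on the derivation. If $H = p$, we are done. If $H$ is in $\sigma\Gamma$, some premise has the form $\sigma\Pi, p^{k'} \vdash_n K_j$. It comes from $\sigma\Pi, p^{k'+j+1} \vdash_n p$, which contradicts the induction hypothesis, as $j+1 \ge 2$.

In particular, $\sigma\Gamma, p^k \vdash_n K_j$ never holds.

{\em Statement 2: if $\sigma\Gamma, K_j, p^k \vdash_n p$, then $\Gamma$ is empty and $k = j+1$.} Clearly $H \ne p$. If $H$ is in $\sigma\Gamma$, there are two premises with succedent $K_i$, for some $i$. One of them does not receive $K_j$, which we have just seen to be impossible. So $H = K_j$. By Statement~1, each of the $j+1$ premises is $p \vdash_n p$.

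In particular, $\sigma\Gamma, K_j \vdash_n K_i$ holds only if $\Gamma$ is empty and $i = j$.

{\em Statement 3: if $\sigma\Gamma, K_j, K_j \vdash_n p$, then $\Gamma \vdash_n q_j$.} Use induction on the derivation. If $H = K_j$, there are at least two premises. One of them has the form $\sigma\Pi \vdash_n p$, contrary to Statement~1. So $H = \sigma H_0$, where $H_0 \in \Gamma$ has some head $q_i$. Each of the two premises with succedent $K_i$ must receive one copy of $K_j$. By Statement~2 they receive nothing else, and $i = j$.

The other premises are $\sigma\Pi_l \vdash_n \sigma C_l$, where $C_1, \ldots, C_s$ is an expansion of $H_0$ and $\Gamma = H_0, \Pi_1, \ldots, \Pi_s$. Each of them is obtained by (Right) from the sequents $\sigma\Pi_l, \sigma\Delta, K_h, K_h \vdash_n p$, where $q_h$ is the head of $C_l$ and $\Delta$ ranges over its $n$-expansions. The induction hypothesis gives $\Pi_l, \Delta \vdash_n q_h$ for all these $\Delta$, and so $\Pi_l \vdash_n C_l$. By (Left), $\Gamma \vdash_n q_j$.

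The lemma follows by applying Statement~3 in the same way to the premises of $\sigma\Gamma \vdash_n \sigma A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:interval}]
Let $S_x$ be the image of~\eqref{Eq:guarded} under $\sigma$. It uses only $p$, $\imp$, and $\st$. By Lemma~\ref{Lm:mult} and closure under substitution, $S_x$ is in $\CA$ if $\Mf$ accepts $x$, and in $\CAo$ if $\Mf$ runs forever on $x$.

If $\Mf$ rejects $x$, then~\eqref{Eq:guarded} is underivable. By Theorem~\ref{Th:unary}, it fails for some $\vdash_n$. By Lemma~\ref{Lm:onevar}, so does $S_x$. By Theorem~\ref{Th:unary} again, $S_x$ is not valid in $\Uc$, and hence $S_x \notin \Lc$. Now apply Lemma~\ref{Lm:insep}.
\end{proof}

Taking for $\Lc$ the fragments of $\CA$ and $\CAo$ with $\Omega \supseteq \{\imp,\st\}$, we complete the proof of Theorem~\ref{Th:main}.

\begin{cor}\label{Cor:distr}
The equational theory of distributive commutative action lattices is $\Sigma_1^0$-complete, and that of the *-continuous ones is $\Pi_1^0$-hard. The equational theory of $\Uc$ is $\Pi_1^0$-complete. All three statements hold already for the one-variable $\{\imp,\st\}$-fragments.
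\end{cor}

\begin{proof}
Since $\Uc$ is distributive, commutative, and *-continuous, Theorem~\ref{Th:interval} applies to all these theories. The first class has a finite first-order axiomatization, so its theory is r.e. The operations and the order of $\Uc$ are computable on finite automata, so the theory of $\Uc$ is in $\Pi_1^0$.
\end{proof}

\section{Conclusion}\label{S:concl}

The logics $\CA$ and $\CAo$ have exactly two minimal undecidable sets of connectives, $\{\imp,\st\}$ and $\{\cdot,\wedge,\st\}$. Each of them attains the complexity of the whole logic with one variable. We have not settled the following questions.
\begin{enumerate}
\item Is distributive $\CAo$ in $\Pi_1^0$? In the full language we have only proved hardness. On guarded inequations it agrees with $\CAo$ by Theorem~\ref{Th:unary}, and there it is $\Pi_1^0$-complete.
\item Our fragments consist of all theorems of the full logic in a restricted language. One can instead delete the additive rules from an axiomatization of $\CA$, which may give a weaker system. In Lemma~\ref{Lm:prover}, joins serve only to infer $b a^* \preceq c$ from $b \preceq c$ and $b a a^* \preceq c$. We do not know the complexity of the additive-free calculus which has the induction rule for star but does not postulate this case distinction.
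\item The countermodels of Section~\ref{S:meet} need not be distributive. Is the equational theory of distributive commutative Kleene lattices decidable?
\end{enumerate}

\end{document}
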